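\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent {\bf Proof.} }
\newcommand{\qed}{\quad $\Box$ \medskip}
\newcommand{\bdd}{\partial}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Exceptional Dehn surgery with four singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[1]{ Mathematics subject classification (2020): {\em Primary 57K32, 57K10.}}
\footnotetext[2]{ Keywords and phrases: Exceptional Dehn surgery, toroidal Seifert fiber spaces, punctured tori}

\begin{abstract}
It is not known whether surgery on a hyperbolic knot in $S^3$ can give a Seifert fiber space over the sphere with more than three singular fibers. We show that this does happen for hyperbolic knots in lens spaces, and for infinitely many such knots in a lens space of order six. The same construction gives hyperbolic knots in $S^3$ with a toroidal surgery in which one Seifert piece has three singular fibers. The exterior of each of these knots contains essential punctured tori with arbitrarily many punctures.
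\end{abstract}

\section{Introduction}

A knot in a 3-manifold is {\it hyperbolic\/} if the interior of its exterior has a complete hyperbolic metric of finite volume. A nontrivial surgery on such a knot is {\it exceptional\/} if the result is not hyperbolic. Write $S^2(a_1,\dots,a_n)$ and $D^2(a_1,\dots,a_n)$ for Seifert fiber spaces over the sphere and the disk whose singular fibers have multiplicities $a_i$.

Wu [Wu] found all exceptional surgeries on large arborescent knots. There are three, each carried by a torus with four punctures, and none is Seifert fibered. The classification has since been completed for arborescent and alternating knots; see [BW, IM]. Behind these results lies the general problem of deciding which manifolds an exceptional surgery can produce, and how complicated the essential tori in them can be.

One case of this problem concerns manifolds that are both toroidal and Seifert fibered. Eudave-Mu\~noz [EM2] obtained such manifolds from hyperbolic knots in $S^3$, with the projective plane as base. Manifolds $S^2(a_1,a_2,a_3,a_4)$ arise from sums of two torus knots [KT] and from some other satellite knots [MM]. It is expected that they never arise from a hyperbolic knot in $S^3$, and this is known for Montesinos knots [IJ]. The main general restriction on such surgeries is the distance bound of Boyer and Zhang [BZ], which treats $S^3$ and lens spaces alike. Our main theorem shows that the expectation fails for lens spaces.

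\begin{thm}
Let $p,r$ be odd integers with $|p|,|r|\geq 3$. Let $q\geq 2$ and $u\neq 0$ be integers such that $s=|uq-1|\geq 2$. If $|p|=3$ or $|r|=3$, assume also that $q,s\geq 4$. Then there is a hyperbolic knot in a lens space of order
$$\Big|\,upr+\frac{r-p}{2}\,\Big|$$
with an integer surgery of the form $S^2(|p|,q,|r|,s)$. The lens space does not depend on $q$, and contains infinitely many such knots.
\end{thm}

The smallest order is $6$, attained at $(p,r,u)=(-3,3,1)$. Thus any proof of the expected statement for $S^3$ must use more than the fact that $S^3$ has cyclic fundamental group or a Heegaard torus.

We do not settle the question for $S^3$. There the construction misses a Seifert fibration by one intersection of fibers, but it still produces a Seifert piece large enough to contain infinitely many tori.

\begin{thm}
Let $p\geq 5$ be odd, and let $q\geq 2$ and $u\neq 0$ be integers such that $s=|uq-1|\geq 2$. Then there is a hyperbolic knot $K$ in $S^3$ and an integer slope $\delta$ such that
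$$K(\delta)=D^2(p,q,s)\cup D^2\big(2,\,|2u(p+2)+1|\big),$$
where the fibers of the two pieces meet once on the common torus. The manifold $K(\delta)$ contains infinitely many isotopy classes of essential tori. The exterior of $K$ contains essential punctured tori of slope $\delta$ with arbitrarily many boundary components.
\end{thm}

Essential tori with four punctures were found by Eudave-Mu\~noz [EM1]. Osoinach [Os] and Teragaito [Te] showed that the number of punctures is unbounded as the hyperbolic knot varies. In Theorem 1.2 it is unbounded for a single knot. We know of no earlier examples as in either theorem.

The knots above are obtained from knots in $T^2\times I$ by filling the two boundary tori. If a hyperbolic knot in $T^2\times I$ already had a Seifert surgery over the annulus with two singular fibers, its fillings would answer the question in $S^3$. Our last result rules this out.

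\begin{thm}
No surgery on a hyperbolic knot in $T^2\times I$ is a Seifert fiber space over the annulus with two or more singular fibers.
\end{thm}

The construction combines several known ideas. The knot lies on a genus two surface and is surgered along the surface slope, as in the work of Berge [Be] and Dean [De]. Two singular fibers are created by surgery on a pair of curves which cobound an annulus; compare [Os] and the annular pairs of [DMM]. The knot with one crossing used in Section 2 appears in [Ni], and the hyperbolic pieces of Section 4 are due to Agol [Ag2].

Here is the plan of the paper. Section 2 describes a handlebody with two product structures. In Section 3 we double it. One product structure identifies the manifold containing the knot, and the other identifies the result of surgery. Section 4 proves hyperbolicity. Theorems 1.1 and 1.2 are deduced in Section 5, and Theorem 1.3 is proved in Section 6.

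All 3-manifolds are orientable. We write $N(X)$ for a regular neighborhood of $X$, and $\Delta(\alpha,\beta)$ for the minimal intersection number of two slopes on a torus. An oriented curve and its homology class have the same name. Put $I=[-1,1]$.

\section{A handlebody with two product structures}

Let $P$ be a pair of pants with boundary curves $b,d,k$, and let $H=P\times I$. Identify $P$ with $P\times\{0\}$. Let
$$S=(P\times\bdd I)\cup(k\times I).$$
This is a sphere with four holes. Its boundary curves are $b_\pm=b\times\{\pm1\}$ and $d_\pm=d\times\{\pm1\}$, and $k$ separates $b_+\cup d_+$ from $b_-\cup d_-$.

Choose an arc $e$ in $P$ which has both ends on $k$ and separates $b$ from $d$. The disk $e\times I$ cuts $H$ into two solid tori. Let $\psi:H\to H$ be a half twist along this disk. It is the identity on the solid torus containing $b$. It rotates the other one by $\pi$ about a horizontal axis through the midpoint of $e$, preserving $d\times I$ and exchanging $d_+$ with $d_-$.

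Put $z=\psi(k)$ and $P'=\psi(P)$. Then $z$ is a curve on $S$ which meets $k$ twice and separates $b_+\cup d_-$ from $b_-\cup d_+$. The map $\psi$ gives a second product structure
$$H=P'\times I,\qquad \bdd P'=b\cup d\cup z,$$
with the same vertical annuli $b\times I$ and $d\times I$.

Push $z$ along $P'$ to a knot $z'$ in $\Int H$. Let $\mu$ be its meridian. Let $\zeta$ be its longitude on $P'$, which is also the longitude given by $S$. Orient $\zeta,b,d$ so that $P'$ gives the relation
$$\zeta=b+d. \eqno(2.1)$$

Let $V$ be obtained from $H$ by attaching a 2-handle along $k$. Then $V=A\times I$ is a solid torus, where $A$ is the annulus obtained by capping off $k$ in $P$. Both $b$ and $d$ are longitudes of $V$.

\begin{lemma}
The manifold $C=V-\Int N(z')$ is Seifert fibered over the annulus with one singular fiber, of multiplicity $2$. The fiber on $\bdd V$ meets $b$ once. The group $H_1(C)$ has basis $b,\mu$, and $\zeta=2b$ in this group. For one of the two orientations of $\mu$, the fiber on $\bdd N(z')$ has slope $\zeta+2\mu$.
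\end{lemma}

\proof The half twist makes the two strands of $k$ which pass the ends of $e$ cross each other once. Hence $z'$ projects to a figure eight in $P$, with one lobe around $b$ and the other around $d$. Both lobes are essential in $A$. So on $A$ this is the usual diagram of a closed 2-braid with one crossing.

It follows that $C$ is a cable space of order two. Its fiber on $\bdd V$ is $2b\pm\nu$, where $\nu$ is the meridian of $V$, and this meets $b$ once. The classes $b,\mu$ form a basis of $H_1(C)$, and $\nu=\pm2\mu$.

The curves $b$ and $d$ are parallel on $\bdd V$, so $d=\pm b$ in $H_1(C)$. Since $z'$ has winding number two, (2.1) forces $d=b$ and $\zeta=2b$. The fiber is therefore homologous to $\zeta\pm2\mu$. This determines its slope on $\bdd N(z')$, because $H_1(\bdd N(z'))$ injects into $H_1(C)$.
\qed

Fix the orientation of $\mu$ given by the lemma.

\begin{defn} {\rm
For coprime odd integers $x,y$, let $\gamma(x,y)$ be the slope
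$$y\mu+\frac{y-x}{2}\,\zeta$$
on $\bdd N(z')$. Let $X(x,y)$ be the result of $\gamma(x,y)$ surgery on $z'$ in $V$.}
\end{defn}

This class is primitive, since a common divisor of its coefficients divides $x$ and $y$. The coordinates are chosen so that
$$\Delta(\gamma(x,y),\,\zeta+2\mu)=|x|,\qquad \Delta(\gamma(x,y),\,\zeta)=|y|. \eqno(2.2)$$

\begin{lemma}
(1) If $|x|>1$ then $X(x,y)$ has the form $D^2(2,|x|)$, and its fiber meets $b$ once.

(2) $X(1,y)$ is a solid torus in which $b$ has winding number $|y|$.
\end{lemma}

\proof By (2.2) the fibration of $C$ extends to $X(x,y)$, with a new fiber of multiplicity $|x|$. This proves (1), and shows that $X(1,y)$ is a solid torus. By Lemma 2.1, $H_1(X(1,y))$ is generated by $b,\mu$ with the relation $y\mu+(y-1)b=0$. Its quotient by $b$ has order $|y|$, which gives (2).
\qed

\section{Fillings of the double}

Let $W=H_1\cup_S H_2$ be the double of $H$ along $S$. Its boundary consists of two tori $T_b$ and $T_d$, the doubles of $b\times I$ and $d\times I$. Let $z_i$ be the copy of $z'$ in $H_i$. The copies of $\mu$ and $\zeta$ on $\bdd N(z_i)$ are denoted by $\mu_i$ and $\zeta$, and are used to define the slopes $\gamma(x,y)$ there.

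Choose a regular neighborhood $U$ of $z$ in $W$ which is invariant under reflection in $S$, and contains $z_1,z_2$ as parallel copies of its core. Removing $U$ from $H_i$ leaves a copy of $P'\times I$ which meets $S$ in $P'\times\bdd I$. Hence
$$W-\Int U=P'\times S^1.$$
Let $t$ be the circle fiber of this product. On $\bdd U$ it is the double of a spanning arc of the annulus $H_1\cap\bdd U$, so it is the meridian of $U$. The reflection reverses the orientation of an invariant meridian disk of $U$. We can therefore orient $t$ so that
$$t=\mu_1-\mu_2 \eqno(3.1)$$
in the homology of $U-(z_1\cup z_2)$. The tori $T_b$, $T_d$ and $\bdd U$ have bases $(b,t)$, $(d,t)$ and $(\zeta,t)$.

\begin{defn} {\rm
Let $(x_i,y_i)$, $i=1,2$, be pairs of coprime odd integers. Let $q\geq2$ and $u$ be integers with $s=|uq-1|\geq2$. Define $Z$ to be the closed manifold obtained from $W$ by surgery on each $z_i$ along $\gamma_i=\gamma(x_i,y_i)$, and by filling $T_b$ and $T_d$ along
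$$\beta_b=b+qt,\qquad \beta_d=ud+(1-uq)t.$$
Let $K$ be the curve $k\subset S$, regarded as a knot in $Z$. Let $\delta$ be the integer slope on $\bdd N(K)$ determined by $S$.}
\end{defn}

\begin{lemma}
The manifold $Z$ has a Heegaard splitting of genus one and does not depend on $q$. Its first homology is cyclic of order
$$\Big|\,uy_1y_2+\frac{x_1y_2-x_2y_1}{2}\,\Big|,$$
where order $0$ means infinite.
\end{lemma}

\proof Since $\Delta(\beta_b,t)=1$, filling $P'\times S^1$ along $\beta_b$ gives a product $T^2\times I$ between $T_d$ and $\bdd U$. In this product $b=-qt$, so $d=\zeta+qt$ by (2.1). Thus $\beta_d$ is isotopic to the slope
$$u(\zeta+qt)+(1-uq)t=u\zeta+t$$
on $\bdd U$. Therefore $Z$ is obtained from $U$ by the surgeries on $z_1,z_2$ and by filling $\bdd U$ along $u\zeta+t$. This description does not involve $q$.

The exterior of $z_1\cup z_2$ in $U$ is the product of a pair of pants and a circle, with fiber $\zeta$. By (2.2) the three filling slopes meet this fiber $|y_1|$ times, $|y_2|$ times, and once. So $Z$ is Seifert fibered over the sphere with at most two singular fibers, and is a union of two solid tori.

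Put $a_i=(y_i-x_i)/2$. By (3.1), a presentation matrix for $H_1(Z)$ on the generators $\mu_1,\mu_2,\zeta$ is
$$\left(\begin{array}{ccc} y_1&0&a_1\\ 0&y_2&a_2\\ 1&-1&u\end{array}\right).$$
Its determinant is $uy_1y_2+y_1a_2-a_1y_2$, whose absolute value is the stated number.
\qed

The result of surgery on $K$ is read from the other product structure.

\begin{lemma}
We have
$$K(\delta)=X(x_1,y_1)\cup R\cup X(x_2,y_2),$$
where $R$ is Seifert fibered over the annulus with two singular fibers, of multiplicities $q$ and $s$. On each torus $\bdd X(x_i,y_i)$ the fiber of $R$ has the slope of $b$.
\end{lemma}

\proof First leave $T_b$ and $T_d$ unfilled. The two curves $S\cap\bdd N(K)$ bound meridian disks of the solid torus attached in the surgery. These disks cut it into two 2-handles, one attached to each $H_i$ along $k$. They also cap off $S-\Int N(K)$ to the two annuli $A\times\bdd I$. So after the surgeries on $K,z_1,z_2$, the manifold $W$ becomes the union of $X(x_1,y_1)$ and $X(x_2,y_2)$ along these two annuli. The cores of both annuli are parallel to $b$.

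Take a collar of the boundary in each $X(x_i,y_i)$, and fiber it by circles parallel to $b$. The union of the two collars is a circle bundle. Its base consists of two annuli joined along two boundary arcs. This surface has Euler characteristic $-2$ and four boundary components, so it is a sphere with four holes. Two of the holes correspond to $T_b$ and $T_d$, on which the fibers are $b$ and $d$. Since $\Delta(\beta_b,b)=q$ and $\Delta(\beta_d,d)=s$, filling these tori turns the bundle into $R$.
\qed

\section{Hyperbolic structure on the knot exterior}

Let $M$ be the exterior of $k\cup z_1\cup z_2$ in $W$. It has five boundary tori. The exterior of $K$ in $Z$ is obtained by filling four of them, along $\gamma_1,\gamma_2,\beta_b,\beta_d$.

We use the following piece from [Ag2, Lemma 2.3]. Since $k$ and $z$ are essential curves on $S$ meeting minimally in two points, the manifold
$$B=\big(\Int S\times[0,1]\big)-\big(z\times\{0\}\ \cup\ k\times\{1\}\big)$$
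is homeomorphic to the double of a regular ideal octahedron along four alternate faces. Its boundary is totally geodesic and consists of four thrice punctured spheres. It has six annular cusps, one for each vertex of the octahedron, and their cores are $k,z,b_\pm,d_\pm$. No boundary component meets both the cusp of $k$ and that of $z$, so these belong to opposite vertices.

\begin{lemma}
The interior of $M$ is hyperbolic. For each $c\in[1,2]$ there are cusp neighborhoods of $\bdd N(z_1)$, $\bdd N(z_2)$, $T_b$, $T_d$, with disjoint embedded interiors, on which the slope lengths satisfy
$$\ell(\gamma_i)\geq c|y_i|,\qquad \ell(\beta_b)\geq 4q/c,\qquad \ell(\beta_d)\geq 4s/c.$$
The first inequality is strict if $|y_i|\geq 3$.
\end{lemma}

\proof Choose a collar of $S$ in $H_i$ whose inner end contains $z_i$. The part of $\Int M$ in this collar is a copy $B_i$ of $B$. By the second product structure, the rest of $H_i\cap\Int M$ is a product $\Int P'\times I$ joining the two boundary components of $B_i$ at the inner end.

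Thus $\Int M$ is obtained from $B_1$ and $B_2$ as follows. On each $B_i$ the two thrice punctured spheres adjacent to $z$ are glued to each other. Those adjacent to $k$ on $B_1$ are glued to those on $B_2$. Every homeomorphism of thrice punctured spheres is isotopic to an isometry, and an isometry preserves the three geodesics joining distinct punctures. So $\Int M$ is made of four regular ideal octahedra glued face to face. The horoballs chosen below match under these gluings, so the resulting metric is complete.

Place an octahedron in the upper half space with the vertex of $z$ at $\infty$, the vertex of $k$ at the origin, and the other vertices at $(\pm\frac12,\pm\frac12)$. The four faces not incident to $\infty$ lie on hemispheres of radius $\frac12$. At $\infty$ take the horoball of height $1/c$. Its cross section is a square of side $c$, and its interior misses those four faces because $c\leq2$.

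At $(\pm\frac12,\pm\frac12)$ take the horoballs of diameter $1/c$. When $c=1$ all five horoballs are related by symmetries of the octahedron. Hence in general these four have square cross sections of side $1/c$, and they miss the faces not incident to their vertices. The five horoballs have disjoint interiors since $c\geq1$. At the origin take a very small horoball. Make the same choices in all four octahedra. Vertices which are identified in $M$ have squares of the same size, so the horoballs fit together into cusp neighborhoods.

An annular cusp of $B_i$ consists of two squares, and its width is the side of one square. The cusp torus of $z_i$ is a single such annulus, with core $\zeta$ and width $c$. The cusp torus $T_b$ consists of four annuli, those of $b_\pm$ in $B_1$ and $B_2$, each with core $b$ and width $1/c$. The same holds for $T_d$. The inequalities now follow from $\Delta(\gamma_i,\zeta)=|y_i|$, $\Delta(\beta_b,b)=q$ and $\Delta(\beta_d,d)=s$.

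If $\ell(\gamma_i)=c|y_i|$ then $\gamma_i$ is perpendicular to $\zeta$. The cusp torus of $z_i$ is tiled edge to edge by two squares, so a geodesic perpendicular to $\zeta$ closes up after crossing at most two squares. In that case $|y_i|\leq2$.
\qed

\begin{prop}
The knot $K$ is hyperbolic in $Z$ if either

(i) $|y_1|,|y_2|\geq5$ and $q,s\geq2$, or

(ii) $|y_1|,|y_2|\geq3$ and $q,s\geq4$.
\end{prop}

\proof The 6-theorem [Ag1, La], together with geometrization, says the following. If some cusps of a finite volume hyperbolic 3-manifold are filled along slopes of length greater than $6$, measured on disjoint embedded cusp neighborhoods, then the result is hyperbolic.

In case (i) take $c=5/4$ in Lemma 4.1. Then $\ell(\gamma_i)\geq25/4$ and $\ell(\beta_b),\ell(\beta_d)\geq32/5$. In case (ii) take $c=2$. Then $\ell(\gamma_i)>6$ and $\ell(\beta_b),\ell(\beta_d)\geq8$. In both cases the cusp neighborhoods can be shrunk slightly so that they are disjoint and embedded, while all four lengths remain greater than $6$.
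\qed

\section{Toroidal surgery}

\noindent {\bf Proof of Theorem 1.1.} In Definition 3.1 take $(x_1,y_1)=(1,p)$ and $(x_2,y_2)=(1,r)$. By Lemma 3.2, $Z$ is independent of $q$ and $H_1(Z)$ has order
$$\Big|\,upr+\frac{r-p}2\,\Big|\ \geq\ |pr|-\frac{|p|+|r|}2\ \geq\ 6.$$
So $Z$ is a lens space. By Proposition 4.2 the knot $K$ is hyperbolic.

By Lemma 2.2(2) the two outer pieces in Lemma 3.3 are solid tori, in which the fiber of $R$ has winding numbers $|p|$ and $|r|$. The fibration of $R$ extends over them, and $K(\delta)$ has the form $S^2(|p|,q,|r|,s)$.

These manifolds have unique Seifert fibrations, so they fall into infinitely many homeomorphism classes as $q$ varies. A hyperbolic knot has only finitely many exceptional surgeries. Hence infinitely many of the knots $K\subset Z$ are distinct.
\qed

\noindent {\bf Proof of Theorem 1.2.} Take
$$(x_1,y_1)=(1,p),\qquad (x_2,y_2)=\big(2u(p+2)+1,\ p+2\big).$$
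These are pairs of coprime odd integers, and
$$uy_1y_2+\frac{x_1y_2-x_2y_1}{2}=up(p+2)+\frac{(p+2)-2up(p+2)-p}{2}=1.$$
So $Z=S^3$ by Lemma 3.2, and $K$ is hyperbolic by Proposition 4.2(i).

By Lemmas 2.2 and 3.3, the manifold $Q=X(1,p)\cup R$ has the form $D^2(p,q,s)$. The remaining piece $X(x_2,y_2)$ has the form $D^2(2,|x_2|)$, and its fiber meets that of $Q$ once. This is the stated decomposition. Since $|x_2|>1$, the common torus is incompressible in both pieces.

The base of $Q$ is a disk with three cone points, at most one of which has order two. It is a hyperbolic orbifold, and contains infinitely many simple closed geodesics which enclose exactly two cone points. The vertical tori over them are incompressible in $Q$, hence in $K(\delta)$.

These tori are pairwise non-isotopic in $K(\delta)$. Indeed, their groups are not conjugate in $\pi_1Q$ into $\pi_1\bdd Q$. So if two of the groups were conjugate in the amalgamated product $\pi_1K(\delta)$, they would be conjugate in $\pi_1Q$. Passing to the orbifold group shows that the two geodesics would then coincide.

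Isotope each torus to meet the core of the surgery minimally. It must meet the core, since $K$ is hyperbolic. By minimality its intersection with the exterior of $K$ is an essential punctured torus of slope $\delta$. No two of these surfaces are isotopic, because isotopic surfaces cap off to isotopic tori.

Finally, a compact irreducible, $\bdd$-irreducible 3-manifold without essential tori or annuli contains only finitely many isotopy classes of essential surfaces of a given Euler characteristic. This is a standard consequence of normal surface theory; see [Ma, Chapter 6]. Hence the number of boundary components of our punctured tori is unbounded.
\qed

\section{Knots in the thickened torus}

We need two known results. Howie [Ho] proved that a free product of three nontrivial cyclic groups is not the normal closure of one element. Consequently no surgery on a knot in $S^3$ is a connected sum of three or more lens spaces.

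The second is due to Gabai [Ga, Theorem 1.8 and Corollary 2.4]. Let $E$ be a hyperbolic 3-manifold bounded by tori, and let $F$ be a Thurston norm minimizing surface disjoint from a component $T$ of $\bdd E$. Then $F$ remains norm minimizing in all Dehn fillings of $T$, with at most one exception.

\medskip
\noindent {\bf Proof of Theorem 1.3.} Let $J$ be a hyperbolic knot in $T^2\times I$, with exterior $E$. Suppose a surgery on $J$ gives a Seifert fiber space $X$ over the annulus with $n\geq2$ singular fibers. Let $h_-$ and $h_+$ be the fiber slopes on $T^2\times\{-1\}$ and $T^2\times\{1\}$. We regard both as slopes on $T^2$.

First suppose $h_-\neq h_+$. The slopes $\alpha$ with $\Delta(\alpha,h_-)=1$ have unbounded distance from $h_+$, so we may choose one with $\Delta(\alpha,h_+)\geq2$. Fill the lower torus along $h_-$ and the upper torus along $\alpha$. This turns $T^2\times I$ into $S^3$. On $X$, the upper filling gives a Seifert fiber space over the disk with $n+1$ singular fibers. The lower filling is along the fiber, so it gives a connected sum of $n+1\geq3$ lens spaces. This contradicts Howie's theorem.

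Now suppose $h_-=h_+=h$, and fill both tori along $h$. Then $T^2\times I$ becomes $S^1\times S^2$. The manifold $X$ also acquires a nonseparating sphere, by capping off a vertical annulus which joins its two boundary tori. A nontrivial surgery on a homologically nontrivial knot in $S^1\times S^2$ has finite first homology. Therefore $J$ has algebraic intersection number zero with the annulus $h\times I$.

Tubing this annulus along $J$ gives a surface in $E$ disjoint from $\bdd N(J)$. Let $F$ be a norm minimizing surface in its homology class, chosen disjoint from $\bdd N(J)$. The class is nonzero and $E$ is hyperbolic, so $F$ has positive norm. In $T^2\times I$ it is homologous to $h\times I$, and hence is not norm minimizing.

The group $H_2(X)$ is generated by a boundary torus, so a class in $H_2(X,\bdd X)$ is determined by its boundary. The boundary of $F$ is homologous to one fiber on each component of $\bdd X$. These two fibers are oppositely oriented, since the fiber has infinite order in $H_1(X)$. Thus $F$ is homologous in $X$ to a vertical annulus, and is not norm minimizing there either. We have two exceptional fillings of $\bdd N(J)$, contrary to Gabai's theorem.
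\qed

\end{document}
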